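\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Fictitious Play for Mean Field Games:\\ Discrete Time Rates from Best Responses Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fictitious Play solves monotone Mean Field Games using nothing but best responses. Its exploitability decays as $O(1/t)$ in continuous time, and a rate $O(j^{-1/2})$ was conjectured after $j$ discrete iterations. Recent counterexamples show that the discrete algorithm can be slower than any given power of $j$. We prove that both rates can nevertheless be reached in discrete time, from the same information, in every smooth monotone game. Responding to a sample from the Dirichlet posterior, instead of its mean, gives expected exploitability $O(\sqrt{S/j})$ on $S$ states, with no parameter to tune. Responding to a calibrated anticipation of the next average gives $O(\log j/j)$. With common noise, a polynomial number of best responses suffices however many scenarios there are. Conversely, every method that sees only best responses needs polynomially many of them, both in $S$ and in the inverse accuracy.
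\end{abstract}

\section{Introduction}
Mean Field Games (MFGs)~\cite{LL,HMC} replace a large population by the distribution of its states. Fictitious Play~\cite{Brown,Robinson} is the simplest way to learn their equilibria: compute a best response to the average past behavior of the population, then update the average. It treats the single-player problem as a black box. The outer loop never reads a reward or a transition probability, and it never asks for the solution of a modified problem. It can therefore be wrapped around any Reinforcement Learning solver, and it also describes a population that simply reacts to what it has seen.

Perrin et al.~\cite{Perrin} showed that, under the Lasry--Lions monotonicity condition, the exploitability of \emph{continuous time} Fictitious Play is $O(1/t)$, with or without common noise. For the algorithm that is actually run, they conjectured a rate $O(j^{-1/2})$. This cannot hold as stated. Zero-sum matrix games are monotone MFGs, and for every $k\ge2$ there is one on which Fictitious Play converges at rate $\Theta(j^{-1/k})$~\cite{ALW}. The known positive results are asymptotic~\cite{HLMS,Hough}, or need a potential~\cite{Geist,LP}, or need further structure such as coercivity at the solution~\cite{Harks}. The question behind the conjecture remains: \emph{can a monotone MFG be solved with polynomially many best responses and no other information?}

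We answer yes whenever the coupling has a Lipschitz derivative. No potential, strict monotonicity or regularization is used, and all constants in the upper bounds are explicit. There are four results.
(1) Fictitious Play with posterior sampling has the conjectured rate $O(j^{-1/2})$, even if the population is observed through a single sampled player (Theorem~\ref{thm:bayes}).
(2) An anticipatory version has the continuous time rate $O(1/j)$, up to a logarithm (Theorem~\ref{thm:fast}).
(3) The number of best responses can be made independent of the common noise, although the number of scenarios may be exponential in the horizon (Theorem~\ref{thm:noise}).
(4) A polynomial dependence on the number of states and on the accuracy is unavoidable (Theorem~\ref{thm:lower}).

\section{Background on Monotone Mean Field Games}\label{sec:back}
We use the model of~\cite{Perrin}. There are finitely many actions and a set $\cX$ of $S\ge2$ states, and $\Delta$ denotes the simplex over $\cX$. Time runs over $n=0,\dots,N$, and $H=N+1$. The transitions $p(x'|x,a,\xi_n)$ and the rewards $\tilde r(x,a,\xi_n)+\bar r(x,\mu_n,\xi_n)$ may depend on an exogenous common noise $\xi_n$ with finitely many values.

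\textbf{Nodes and flows:} A node $v$ is a time $n$ together with a history $(\xi_0,\dots,\xi_{n-1})$ of probability $P_v>0$. The set of nodes is $\cV$, so $\sum_vP_v=H$. Without common noise, $|\cV|=H$. A policy $\pi$ chooses actions from the current node and state. Its flow $\mu^\pi\in\cM:=\Delta^{\cV}$ gives the law of the state conditionally on each node. We write
\[
\ip{w}{u}=\sum_vP_v\,w_v\cdot u_v,\qquad \|w\|=\sum_vP_v\|w_v\|_1 .
\]
Let $f_v(y_v)\in\mathbb R^{\cX}$ be the conditional expectation of $\bar r(\cdot,y_v,\xi_n)$ at node $v$, and let $f(y)=(f_v(y_v))_v$. Against a \emph{belief} $y\in\cM$, the policy $\pi$ earns
\begin{equation}\label{eq:J}
J(\pi,y)=R(\pi)+\ip{\mu^\pi}{f(y)},
\end{equation}
where $R(\pi)$ is the expected sum of the rewards $\tilde r$.

\textbf{Mixtures:} The mixture $\sum_i\lambda_i\pi^i$ draws an index with law $\lambda$ at the start and then follows that policy. Both $\mu^\pi$ and $R(\pi)$ are affine under mixing. The Markov policy proportional to $\sum_i\lambda_i\mu_v^{\pi^i}(x)\pi_v^i(a|x)$ has the same flow and payoffs~\cite[Appx.~A]{Perrin}.

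\textbf{Exploitability:} Put $g(\pi,y)=\max_{\pi'}J(\pi',y)-J(\pi,y)$. The policy $\pi$ is an $\eta$-best response to $y$ if $g(\pi,y)\le\eta$. Its exploitability is $\phi(\pi)=g(\pi,\mu^\pi)$, which vanishes exactly at Nash equilibria.

\textbf{Smooth monotone games:} Throughout, each $f_v$ is continuously differentiable on $\Delta$, and there are constants $L>0$ and $M\ge0$ such that, for all $y,y'\in\Delta$ and all $w$ whose coordinates sum to zero,
\begin{gather*}
(y-y')\cdot(f_v(y)-f_v(y'))\le0,\\
\|Df_v(y)w\|_\infty\le L\|w\|_1,\qquad
\|(Df_v(y)-Df_v(y'))w\|_\infty\le M\|y-y'\|_1\|w\|_1 .
\end{gather*}
The first condition is that of Lasry and Lions. It gives $w\cdot Df_v(y)w\le0$. A zero-sum matrix game is an example with $M=0$: let half of the players pick a row and the others a column. The exploitability is then proportional to the duality gap.

\textbf{Best response methods:} Such a method repeatedly submits a belief to a solver, and receives an exact or approximate best response together with its flow. It learns nothing else about the rewards. Our algorithms do not know the transitions either, and they return a mixture of the policies received.

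The upper bounds use only~\eqref{eq:J}, mixing and the three conditions above. Hence they do not depend on the number of actions. They also cover the $\gamma$-discounted model of~\cite[Appx.~C]{Perrin}, with a single node of weight $H=1/(1-\gamma)$ that carries the normalized occupancy measure.

\section{Bayesian Fictitious Play}
Fictitious Play has a classical Bayesian reading~\cite{FL}. Players put a Dirichlet prior on the behavior of the population and respond to the posterior \emph{mean}. Algorithm~\ref{alg:bayes} responds to a posterior \emph{sample} instead, in the manner of Thompson~\cite{Thompson}. Nothing else changes.

\begin{algorithm}[ht]
\caption{Bayesian Fictitious Play}\label{alg:bayes}
set $a^0_v(x)=1$ for all $v$ and $x$\;
\For{$j=1,2,\dots$}{
draw $y^j_v\sim\Dir(a^{j-1}_v)$, independently for all nodes $v$\;
obtain an $\eta_j$-best response $\pi^j$ to $y^j$\;
observe $m^j\in\cM$, equal to $\mu^{\pi^j}$ or an unbiased estimate of it\;
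set $a^j=a^{j-1}+m^j$ and $\bar\pi^j=\frac1j\sum_{i\le j}\pi^i$\;}
\end{algorithm}

Formally, the solver at iteration $j$ is a measurable map $\beta_j$ with $g(\beta_j(y),y)\le\eta_j$ for all $y$. It may depend on the past and on its own random seed. Unbiased means that $m^j$ has conditional expectation $\mu^{\pi^j}$ given everything up to the choice of $\pi^j$. Without common noise, one simulated trajectory provides such an estimate.

\begin{theorem}\label{thm:bayes}
In every smooth monotone MFG, Algorithm~\ref{alg:bayes} satisfies, for all $j\ge1$,
\[
\E\,\phi(\bar\pi^j)\le(52\Lambda_jL+16M)\,H\sqrt{\frac Sj}+\frac1j\sum_{i=1}^ji\,\eta_i,
\qquad \Lambda_j=\min\Big\{|\cV|,\sqrt{|\cV|\log(2+j)}\Big\}.
\]
In particular $\E\,\phi(\bar\pi^j)=O(j^{-1/2})$ as soon as $\eta_j=O(j^{-3/2})$.
\end{theorem}

The proof is in Appendix~\ref{app:bayes}. The continuous time argument of~\cite{Perrin} differentiates $t\,\phi(\bar\pi^t)$. In discrete time it breaks down because the best response can jump at every step. We replace the exploitability by the posterior expectation of $g(\bar\pi^j,\cdot)$. Consecutive posteriors are close in total variation, so the \emph{mean} best response hardly moves, and monotonicity controls the leading term again. For nonlinear $f$ this is not a no-regret argument: a best response to the average flow is not a best response to the average of past rewards.

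\section{Anticipatory Fictitious Play}\label{sec:fast}
Suppose that we could find a policy $\pi^\circ$ that is a best response to the flow of the \emph{next} average $\pi'=(1-h)\pi+h\pi^\circ$. Monotonicity would then give $\phi(\pi')\le(1-h)\phi(\pi)$ for any step $h$, exactly as in continuous time. Finding $\pi^\circ$ is again an equilibrium problem. However, it involves only beliefs in a region of size $h$, where $f$ is almost affine. We solve it by forecasting the response.

\textbf{Calibration against monotone tests:} Let
\[
\cT=\big\{T\in[-1,1]^{\cX\times\cX}:\ w\cdot Tw\le0\text{ whenever }\textstyle\sum_xw(x)=0\big\}.
\]
Given forecasts $z^t\in\cM$, observed flows $s^t\in\cM$ and a probability vector $\lambda$, the calibration error is
\begin{equation}\label{eq:cal}
\mathrm{cal}=\sum_vP_v\max_{T\in\cT}\sum_t\lambda_t\,(s^t_v-z^t_v)\cdot Tz^t_v .
\end{equation}
For $T\in\cT$, let $z(T)\in\Delta$ be a symmetric equilibrium of the matrix game $T$, so that
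\begin{equation}\label{eq:zT}
(s-z(T))\cdot Tz(T)\le0\qquad\text{for all }s\in\Delta .
\end{equation}
It exists by Nash's theorem, and it is found by minimizing $\max_x(Tz)(x)-z\cdot Tz$, which is convex on $\Delta$. The forecast $z(T)$ passes the test $T$ whatever the response. A forecaster therefore only has to search for the most demanding test.

\begin{algorithm}[ht]
\caption{Anticipatory Fictitious Play with target $\eps$}\label{alg:fast}
set $K=\lfloor48MH/\eps\rfloor+1$, $\delta=\eps/(12L)$, $\eta=\eps/(3K)$, and let $\pi$ be arbitrary\;
\For{$k=1,\dots,K$}{
set $h=2/(k+1)$ and restart the forecaster\;
\Repeat{the forecaster returns weights $\lambda$ with $\mathrm{cal}\le\delta$}{
get the next forecast $z^t\in\cM$\;
obtain an $\eta$-best response $\pi^t$ to $(1-h)\mu^\pi+hz^t$, and its flow $s^t$\;}
set $\pi\leftarrow(1-h)\pi+h\sum_t\lambda_t\pi^t$\;}
\Return{$\pi$}
\end{algorithm}

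\textbf{Cutting plane forecaster:} For $T=(T_v)_v\in\cT^{\cV}$ define $\ell_t(T)=\sum_vP_v(s^t_v-z^t_v)\cdot T_vz^t_v$. At round $t$, let $T^t$ be the centroid of
\[
C_t=\{T\in\cT^{\cV}:\ \ell_u(T)\ge0\text{ for all }u<t\},
\]
and forecast $z^t_v=z(T^t_v)$. Stop as soon as some weights give $\mathrm{cal}\le\delta$.

\begin{theorem}\label{thm:fast}
In every smooth monotone MFG, Algorithm~\ref{alg:fast} with the cutting plane forecaster returns a policy with $\phi(\pi)\le\eps$. The number of best responses it uses is at most
\[
\Big(1+\frac{48MH}{\eps}\Big)\Big(1+3|\cV|S^2\log\Big(1+\frac{24LH}{\eps}\Big)\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:fast}. A budget of $j$ best responses thus yields exploitability $O(\log j/j)$. For affine couplings $M=0$, and the convergence is geometric. The theorem counts best responses only; we have not optimized the computation done between them.

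\section{Mean Field Games with Common Noise}
Theorems~\ref{thm:bayes} and~\ref{thm:fast} allow common noise, but they involve $|\cV|$, which can be exponential in the horizon. This dependence can be removed. The error~\eqref{eq:cal} is a weighted sum over nodes with total weight $H$, so each node can be calibrated on its own.

\textbf{Nodewise forecaster:} Put $t_*=\lceil2(HS/\delta)^2\rceil$ and $T^1_v=0$. For $t=1,\dots,t_*$, forecast $z^t_v=z(T^t_v)$ and update
\[
T^{t+1}_v=\mathrm{Proj}_{\cT}\Big(T^t_v+\tfrac{S}{\sqrt{2t_*}}\,(s^t_v-z^t_v)(z^t_v)^\top\Big),
\]
where the projection is in Frobenius norm. Return uniform weights. The belief at a node is computed only from the distributions observed at that node.

\begin{theorem}\label{thm:noise}
In every smooth monotone MFG, whatever the common noise, Algorithm~\ref{alg:fast} with the nodewise forecaster returns a policy with $\phi(\pi)\le\eps$. The number of best responses it uses is at most
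\[
\Big(1+\frac{48MH}{\eps}\Big)\Big\lceil\frac{288L^2H^2S^2}{\eps^2}\Big\rceil .
\]
\end{theorem}

The proof is in Appendix~\ref{app:noise}. Each best response remains a control problem with common noise. The theorem says that the equilibrium costs only polynomially many such problems.

\section{Limits of Learning from Best Responses}
If reward vectors can be read, a static monotone game can be solved with a number of evaluations that is logarithmic in $S$~\cite{Nem}, or logarithmic in $1/\eps$~\cite{NOR}. Neither is possible from best responses. Call a game \emph{static} if $N=1$, all players start from the same state and freely choose their next state, and only the coupling at time $1$ is paid.

\begin{theorem}\label{thm:lower}
Consider any randomized best response method. It may know the dynamics, receive exact best responses with a fixed tie-breaking order, and output an arbitrary policy $\pi$.
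\begin{enumerate}
\item[(a)] Let $S\ge9$. If the method makes fewer than $\lfloor(S/9)^{1/3}\rfloor$ queries, then on some static monotone game with $S$ states, $L=1$ and $M=0$, it has $\phi(\pi)\ge1/4$ with probability at least $1/2$.
\item[(b)] Let $\eps$ be small enough. If the method makes at most $\eps^{-1/44}$ queries, then on some static monotone game with $O(\log^2(1/\eps))$ states and $L=M=1$, it has $\phi(\pi)\ge\eps$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. By (b), the geometric convergence obtained for affine couplings does not extend to smooth ones, unless the dependence on $S$ is superpolynomial. The hard game is a nest of subgames. A best response shows only the most attractive state, so an unsolved inner game hides the outer one, and each move in the outer game replaces the inner game by a fresh one.

\section{Related Work}
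\textbf{Rates of Fictitious Play:} The rate $O(1/t)$ in continuous time goes back to Harris~\cite{Harris} for zero-sum games; see~\cite{HS} for the Lyapunov function in monotone population games. Karlin's conjectured discrete rate was refuted in successively stronger forms in~\cite{DP,Wang,ALW}. Fictitious Play was brought to MFGs in~\cite{CH}. In potential games it is a Frank--Wolfe method, which gives rates~\cite{Geist,LP}. Without a potential, convergence is proved in~\cite{HLMS,Hough}, and Hough also gives rates on strongly convex sets. Harks~\cite{Harks} proves $O(1/j)$ on polytopes when the Jacobian is coercive at the solution, with an instance-dependent constant. We know of no earlier polynomial bound, from best responses alone, for nonlinear couplings that are merely monotone.

\textbf{Methods that read the rewards:} Mirror descent and proximal methods~\cite{OMD,Aydin,Guillou} have good guarantees in monotone MFGs, but they need reward values or $Q$-functions. Linear minimization methods for variational inequalities~\cite{JN} call the solver on modified rewards. We do not improve on these methods in their own information model.

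\textbf{Sampling and calibration:} Stabilizing a best response by noise is the idea of Follow the Perturbed Leader~\cite{KV}. Resampling past play~\cite{LT} and Beta posteriors~\cite{LKM} are known to give no-regret algorithms, and the first already yields polynomial bounds for matrix games. Anticipation in Fictitious Play appears in~\cite{SA}, and our outer loop resembles the contracting-point methods of convex optimization~\cite{DN}. Our forecasters are instances of defensive forecasting~\cite{VTS,KF}, in the form that pairs an online learner with a variational inequality~\cite{FP}. The cutting plane version follows~\cite{PR,NOR}. What we add here is that calibration against monotone linear tests suffices for an implicit step of a nonlinear game.

\textbf{Best response queries:} Bimatrix games are studied in this model in~\cite{GM}. Theorem~\ref{thm:lower}(a) is in the spirit of Hazan and Koren~\cite{HK}. Hiding information in random directions, as in part (b), is a standard device~\cite{WS}.

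\section{Conclusion}
Best responses alone solve smooth monotone MFGs at polynomial cost, and a polynomial cost is necessary. The rate conjectured in~\cite{Perrin} fails for Fictitious Play itself but holds once beliefs are sampled, and the continuous time rate is within reach up to a logarithm. Two questions are left open. The optimal exponent of $1/\eps$, among bounds polynomial in $S$, is only known to lie between $1/44$ and $1$. Our proofs also use the regularity of $Df$, so they do not cover couplings that are merely Lipschitz, or singular ones such as $-\log\mu(x)$.

\appendix
\section{Bayesian Fictitious Play}\label{app:bayes}
We begin with two inequalities that are used in all the upper bounds.

\begin{property}\label{p:g}
If $\pi'$ is an $\eta$-best response to $y'$, then for all $\pi$ and $y$,
\begin{equation}\label{eq:g1}
g(\pi,y')-g(\pi,y)\le\eta+\ip{\mu^{\pi'}-\mu^\pi}{f(y')-f(y)} .
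\end{equation}
Consequently, for all $\pi,y,y'$,
\begin{equation}\label{eq:g2}
|g(\pi,y')-g(\pi,y)|\le2L\|y'-y\| .
\end{equation}
\end{property}
\begin{proof}
We have $g(\pi,y')\le\eta+J(\pi',y')-J(\pi,y')$ and $g(\pi,y)\ge J(\pi',y)-J(\pi,y)$. Subtract and use~\eqref{eq:J}. For~\eqref{eq:g2}, take $\eta=0$ and use $\|\mu_v^{\pi'}-\mu_v^\pi\|_1\le2$.
\end{proof}

Next we describe how the posterior at one node moves after an observation.

\begin{property}\label{p:dir}
Let $a\in[1,\infty)^{\cX}$ and $m\in\Delta$. Put
\[
A=\sum_xa(x),\quad b=\frac aA,\quad a'=a+m,\quad\sigma=\sqrt{\frac SA},\quad q=\sum_x\frac{m(x)}{\sqrt{a(x)}} .
\]
There is a coupling of $Y\sim\Dir(a)$ and $Y'\sim\Dir(a')$ such that, for every node $v$:
\begin{enumerate}
\item[(i)] $\E\|Y-b\|_1\le\sigma$;
\item[(ii)] $\mathrm{KL}(\Dir(a)\,\|\,\Dir(a'))\le\sum_xm(x)^2/a(x)$;
\item[(iii)] $\E\big\|\E[Y'-Y\mid Y']-\frac{m-b}{A+1}\big\|_1\le\frac{2q+\sigma}{A+1}$;
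\item[(iv)] $\E\|f_v(Y')-f_v(Y)-Df_v(b)(Y'-Y)\|_\infty\le\frac{4M\sigma}{A+1}$.
\end{enumerate}
\end{property}
\begin{proof}
The variance of $Y(x)$ is at most $a(x)/A^2$, so $\E|Y(x)-b(x)|\le\sqrt{a(x)}/A$. Summing and applying Cauchy--Schwarz gives (i).

Take independent Gamma variables $G(x)$ and $G^\circ(x)$ of shapes $a(x)$ and $m(x)$; shape $0$ gives the value $0$. Put $G'=G+G^\circ$, and let $Y$ and $Y'$ be $G$ and $G'$ normalized to sum to one. Write $\psi=(\log\Gamma)'$. By data processing, the divergence in (ii) is at most
\[
\sum_x\big[\log\Gamma(a'(x))-\log\Gamma(a(x))-m(x)\psi(a(x))\big]\le\frac12\sum_xm(x)^2\psi'(a(x)),
\]
because $\psi'$ is decreasing. Since $\psi'(t)\le1/t+1/t^2\le2/t$ for $t\ge1$, (ii) follows.

Let $Z=G^\circ/\|G'\|_1$ and $B=\sum_xZ(x)$. Then $B\sim\mathrm{Beta}(1,A)$ is independent of $Y$, and
\[
Y'-Y=Z-BY=(Z-Bb)-B(Y-b).
\]
The last term has expected $\ell^1$ norm at most $\sigma/(A+1)$. The ratio $G^\circ(x)/G'(x)$ is independent of $G'$ and has mean $m(x)/a'(x)$. Hence $\E[Z(x)\mid Y']=m(x)Y'(x)/a'(x)$. With $u=\E[Z\mid Y']-m/(A+1)$ we get
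\[
\E[Z-Bb\mid Y']-\frac{m-b}{A+1}=u-\Big(\sum_xu(x)\Big)b .
\]
The right side has $\ell^1$ norm at most $2\|u\|_1$. The variance bound applied to $Y'$ gives
\[
\E|u(x)|\le\frac{m(x)}{(A+1)\sqrt{a'(x)}},
\]
so $\E\|u\|_1\le q/(A+1)$. This proves (iii).

Finally $\|Y'-Y\|_1\le2B$, so the norm in (iv) is at most $M(\|Y-b\|_1+B)\cdot2B$. Now use (i), $\E B=1/(A+1)$, $\E B^2=2/((A+1)(A+2))$ and $2/(A+2)\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Put $A_i=S+i$, $b^i=a^i/A_i$, $\sigma_i=\sqrt{S/A_i}\le1$ and $Q_i=\bigotimes_v\Dir(a^i_v)$. Let $\bar\mu^i$ be the flow of $\bar\pi^i$. The Lyapunov function is
\[
\Phi_i=i\int g(\bar\pi^i,y)\,Q_i(dy)=\sum_{l\le i}\int g(\pi^l,y)\,Q_i(dy),\qquad\Phi_0=0 .
\]

\emph{Step 1: the posterior mean tracks the flow.} Let $\nu$ be the uniform distribution on $\cX$. For $i\ge1$,
\[
A_i(b^i_v-\bar\mu^i_v)=S(\nu-\bar\mu^i_v)+\sum_{l\le i}(m^l_v-\mu_v^{\pi^l}).
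\]
Coordinate $x$ of the sum is a martingale with variance at most $\sum_{l\le i}\E\mu_v^{\pi^l}(x)$. So the sum has expected $\ell^1$ norm at most $\sqrt{Si}$, and
\begin{equation}\label{eq:track}
\E\|b^i-\bar\mu^i\|\le H(2\sigma_i^2+\sigma_i)\le3H\sigma_i .
\end{equation}

\emph{Step 2: one iteration.} Fix $i\ge0$. Write $m=m^{i+1}$, $b=b^i$, $\eta=\eta_{i+1}$ and $s(y)=\mu^{\beta_{i+1}(y)}$, and let $D$ act as $Df_v(b_v)$ at node $v$. Put
\[
q_{i,v}=\sum_x\frac{m_v(x)}{\sqrt{a^i_v(x)}},\qquad\tau_i=\mathrm{TV}(Q_i,Q_{i+1}),\qquad\bar s=\int s\,dQ_i,\qquad\bar s'=\int s\,dQ_{i+1}.
\]
We have $\Phi_{i+1}-\Phi_i=\mathrm I+\mathrm{II}$, where
\[
\mathrm I=\int g(\pi^{i+1},\cdot)\,dQ_{i+1},\qquad\mathrm{II}=i\int g(\bar\pi^i,\cdot)\,d(Q_{i+1}-Q_i),
\]
and $\mathrm{II}=0$ if $i=0$.

By~\eqref{eq:g2}, $\mathrm I\le\eta+2L\int\|y-y^{i+1}\|\,Q_{i+1}(dy)$. Go from $y$ to $y^{i+1}$ through $b^{i+1}$ and $b^i$. Property~\ref{p:dir}(i) and $\|b^{i+1}_v-b^i_v\|_1\le2/A_{i+1}\le\sigma_i$ give
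\[
\E\,\mathrm I\le\eta+6LH\sigma_i .
\]

For II, condition on the whole run through iteration $i+1$. Couple auxiliary variables $Y\sim Q_i$ and $Y'\sim Q_{i+1}$ as in Property~\ref{p:dir}, independently across nodes, and let $\E_Y$ integrate over them. By~\eqref{eq:g1},
\[
\mathrm{II}\le i\eta+i\,\E_Y\ip{s(Y')-\bar\mu^i}{f(Y')-f(Y)} .
\]
Linearize $f$ by (iv), then condition on $Y'$ and apply (iii). Since $\|s_v(Y')-\bar\mu^i_v\|_1\le2$ and $i\le A_{i+1}$,
\[
\mathrm{II}\le i\eta+\frac i{A_{i+1}}\ip{\bar s'-\bar\mu^i}{D(m-b)}+8MH\sigma_i+2L\sum_vP_v(2q_{i,v}+\sigma_i).
\]
We have $\|D_v(m_v-b_v)\|_\infty\le2L$ and $\|\bar s'_v-\bar s_v\|_1\le2\tau_i$. Therefore
\[
\ip{\bar s'-\bar\mu^i}{D(m-b)}\le\ip{\bar s-b}{D(m-b)}+4LH\tau_i+2L\|b-\bar\mu^i\| .
\]
Given the first $i$ iterations and the map $\beta_{i+1}$, the quantities $\bar s$, $b$ and $D$ are fixed, and $m$ has mean $\bar s$. The first term on the right thus has conditional expectation $\ip{\bar s-b}{D(\bar s-b)}$, which is nonpositive by monotonicity. Together with~\eqref{eq:track}, this yields
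\begin{equation}\label{eq:step}
\E[\Phi_{i+1}-\Phi_i]\le(i+1)\eta_{i+1}+(14L+8M)H\sigma_i+4L\sum_vP_v\,\E q_{i,v}+4LH\,\E\tau_i .
\end{equation}

\emph{Step 3: summation over $i<j$.} First, $\sum_{i<j}\sigma_i\le2\sqrt{Sj}$. Next, fix $v$ and $x$, and let $c_i=a^i_v(x)-1$. Then $a^i_v(x)\ge c_{i+1}$, so
\[
\frac{m^{i+1}_v(x)}{\sqrt{a^i_v(x)}}\le2(\sqrt{c_{i+1}}-\sqrt{c_i}).
\]
Summing over $i$ and $x$ gives $\sum_{i<j}q_{i,v}\le2\sqrt{Sj}$ on every run.

By Pinsker's inequality and (ii), $\tau_i^2\le\frac12\sum_{v,x}m^{i+1}_v(x)^2/a^i_v(x)$. This has two consequences. One is $\tau_i\le\sum_vq_{i,v}$. For the other, $m^{i+1}_v(x)^2/a^i_v(x)\le2\log(a^{i+1}_v(x)/a^i_v(x))$, and hence $\sum_{i<j}\tau_i^2\le|\cV|S\log(1+j)$. Taking the better bound, with Cauchy--Schwarz in the second case, gives $\sum_{i<j}\tau_i\le2\Lambda_j\sqrt{Sj}$. So~\eqref{eq:step} sums to
\[
\E\Phi_j\le\sum_{i\le j}i\eta_i+(36L+8\Lambda_jL+16M)H\sqrt{Sj}.
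\]
Finally, \eqref{eq:g2}, (i) and~\eqref{eq:track} give $\E\phi(\bar\pi^j)\le\E\Phi_j/j+8LH\sigma_j$. As $\Lambda_j\ge1$, the theorem follows.
\end{proof}

\section{Anticipatory Fictitious Play}\label{app:fast}
We first show that calibration performs an approximate implicit step.

\begin{property}\label{p:implicit}
Let $h\in(0,1]$, let $\pi^t$ be an $\eta$-best response to $y^t=(1-h)\mu^\pi+hz^t$, and let $s^t$ be its flow. If the weights $\lambda$ give $\mathrm{cal}\le\delta$, then $\pi'=(1-h)\pi+h\sum_t\lambda_t\pi^t$ satisfies
\[
\phi(\pi')\le(1-h)\phi(\pi)+e,\qquad e=\eta+4Lh\delta+4MHh^2 .
\]
\end{property}
\begin{proof}
Let $\pi^\circ$, $\bar s$, $\bar z$ and $\bar y$ be the $\lambda$-averages of $\pi^t$, $s^t$, $z^t$ and $y^t$. Let $D$ act as $Df_v(\bar y_v)$ at node $v$.

We use two tests at each node. A matrix whose columns all equal one vector of signs belongs to $\cT$. The matrix with columns $D_v(e_x-\bar z_v)/(2L)$, where $e_x$ is the point mass at $x$, also belongs to $\cT$. It maps $z\in\Delta$ to $D_v(z-\bar z_v)/(2L)$. Thus~\eqref{eq:cal} gives
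\begin{equation}\label{eq:tests}
\|\bar s-\bar z\|\le\delta,\qquad\sum_t\lambda_t\ip{s^t-z^t}{D(z^t-\bar z)}\le2L\delta .
\end{equation}

At every node, $f(y^t)-f(\bar y)$ differs from $hD(z^t-\bar z)$ by at most $2Mh^2$ in sup norm. Let $s^*$ be the flow of an exact best response to $\bar y$. By~\eqref{eq:g1},
\[
g(\pi^t,\bar y)\le\eta+h\ip{s^t-s^*}{D(z^t-\bar z)}+4MHh^2 .
\]
Write $s^t-s^*=(s^t-z^t)+(z^t-\bar z)+(\bar z-s^*)$ and average with weights $\lambda$. The first part is bounded by~\eqref{eq:tests}, the second is nonpositive by monotonicity, and the third averages to zero. Hence
\[
g(\pi^\circ,\bar y)\le\eta+2Lh\delta+4MHh^2 .
\]

The flow $\mu'$ of $\pi'$ satisfies $\|\mu'-\bar y\|=h\|\bar s-\bar z\|\le h\delta$. By~\eqref{eq:g2}, $\pi^\circ$ is therefore an $e$-best response to $\mu'$. Since $\bar s-\mu^\pi=(\mu'-\mu^\pi)/h$, inequality~\eqref{eq:g1} and monotonicity give
\[
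g(\pi,\mu')\le\phi(\pi)+e+\ip{\bar s-\mu^\pi}{f(\mu')-f(\mu^\pi)}\le\phi(\pi)+e .
\]
We conclude with $\phi(\pi')=(1-h)g(\pi,\mu')+h\,g(\pi^\circ,\mu')$.
\end{proof}

\begin{property}\label{p:outer}
With any forecaster that terminates, Algorithm~\ref{alg:fast} returns a policy with $\phi(\pi)\le\eps$.
\end{property}
\begin{proof}
Let $\phi_k$ be the exploitability after stage $k$. Property~\ref{p:implicit} with $h=2/(k+1)$ gives
\[
k(k+1)\phi_k\le(k-1)k\,\phi_{k-1}+k(k+1)\eta+8L\delta k+16MH .
\]
Summing over $k\le K$ yields $\phi_K\le K\eta+4L\delta+16MH/(K+1)$. Each of the three terms is at most $\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By Property~\ref{p:outer}, it remains to bound the length of a stage. The convex set $\cT^{\cV}$ has dimension $d=|\cV|S^2$, because $\cT$ contains a neighborhood of $-I/2$. On this set $|\ell_u|\le2H$, and $\mathrm{cal}=\max_T\sum_u\lambda_u\ell_u(T)$.

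Suppose that the forecaster has not stopped after round $t$. By the minimax theorem, some $T^*\in\cT^{\cV}$ has $\ell_u(T^*)>\delta$ for all $u\le t$. In particular, no $\ell_u$ is identically zero. With $\rho=\delta/(\delta+2H)$, we get
\[
(1-\rho)T^*+\rho\,\cT^{\cV}\subset C_{t+1},\qquad\text{so}\qquad\mathrm{vol}(C_{t+1})\ge\rho^d\,\mathrm{vol}(C_1).
\]
On the other hand, $\ell_u(T^u)\le0$ by~\eqref{eq:zT}. So $C_{u+1}$ lies in a half-space bounded by a hyperplane through the centroid of $C_u$. Gr\"unbaum's inequality~\cite{Grunbaum} states that such a half-space contains at most a fraction $1-\exp(-1)$ of the volume of a convex body. Thus $\rho^d\le(1-\exp(-1))^t$, which forces $t\le3d\log(1+2H/\delta)$. Substitute $\delta=\eps/(12L)$, add the final round, and multiply by $K$.
\end{proof}

\section{Anticipatory Fictitious Play with Common Noise}\label{app:noise}
\begin{proof}[Proof of Theorem~\ref{thm:noise}]
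Fix a node $v$. Put $W^t=(s^t_v-z^t_v)(z^t_v)^\top$ and $\alpha=S/\sqrt{2t_*}$, and let $\ip{\cdot}{\cdot}_F$ be the Frobenius product. Then $\|W^t\|_F^2\le2$, and $\ip{W^t}{T^t_v}_F\le0$ by~\eqref{eq:zT}. As in online gradient ascent~\cite{Zinkevich}, the projection is nonexpansive, so for every $T\in\cT$,
\[
\|T^{t+1}_v-T\|_F^2\le\|T^t_v-T\|_F^2-2\alpha\ip{W^t}{T}_F+2\alpha^2 .
\]
Since $T^1_v=0$ and $\|T\|_F\le S$, summing gives
\[
\sum_{t\le t_*}(s^t_v-z^t_v)\cdot Tz^t_v\le\frac{S^2}{2\alpha}+\alpha t_*=S\sqrt{2t_*}.
\]
This holds at every node, whatever the responses. With uniform weights we obtain $\mathrm{cal}\le HS\sqrt{2/t_*}\le\delta$. Property~\ref{p:outer} applies, and $Kt_*$ best responses are used.
\end{proof}

\section{Lower Bounds}\label{app:lower}
In a static game, a policy and a belief both reduce to a distribution $y\in\Delta$. The solver answers with the first maximizer of the reward vector $f(y)$, and $\phi(y)=\max_xf(y)(x)-y\cdot f(y)$. Both parts of Theorem~\ref{thm:lower} rest on the following principle.

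\begin{property}\label{p:keys}
Let a static game depend on random keys $u_1,\dots,u_n$. For each $t\le n$, suppose that some beliefs, depending on the keys, are called $t$-blind, and that:
\begin{enumerate}
\item[(i)] the answer to a $t$-blind $y$ equals $\alpha_t(y,u_1,\dots,u_t)$, for a fixed function $\alpha_t$;
\item[(ii)] given $u_1,\dots,u_{t-1}$, any fixed $y$ is $t$-blind with probability at least $1-1/(2n)$;
\item[(iii)] every $n$-blind $y$ has $\phi(y)\ge\eps$.
\end{enumerate}
Then, for any method making at most $n-1$ queries, there is a value of the keys for which the output has $\phi\ge\eps$ with probability at least $1/2$.
\end{property}
\begin{proof}
Pad the method to $n-1$ queries, and regard its output as query $n$. Run it with $\alpha_t$ answering query $t$. In this run, query $t$ depends only on the method's coins and on $u_1,\dots,u_{t-1}$. By (ii), with probability at least $1/2$, query $t$ is $t$-blind for every $t$. On that event the run coincides with the true one, by (i) and induction. Apply (iii) and average over the keys.
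\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $n=\lfloor(S/9)^{1/3}\rfloor$, and let $u_1,\dots,u_n$ be distinct states chosen uniformly at random. Put
\[
f(y)(u_i)=\sum_{l=1}^n\mathrm{sign}(i-l)\,y(u_l)-\frac i{2n},
\]
and give reward $-2$ to all other states, which are then never optimal. The linear part is antisymmetric, so the game is monotone with $L=1$ and $M=0$.

Call $y$ $t$-blind if $y(u_i)<1/(4n)$ for all $i\ge t$. The difference
\[
f(y)(u_{i+1})-f(y)(u_i)=y(u_i)+y(u_{i+1})-\frac1{2n}
\]
is then negative for $i\ge t$, and it involves only $u_1,\dots,u_t$ for $i<t$. This gives (i). At most $4n$ states have mass $1/(4n)$ or more, so blindness fails with probability at most $4n^2/(S-n)\le1/(2n)$. This gives (ii). If $y$ is $n$-blind and puts mass $p$ on the keys, then $f(y)(u_n)\ge p-3/4$ and $y\cdot f(y)\le-2(1-p)$. Hence $\phi(y)\ge5/4-p\ge1/4$, which is (iii).
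\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
\emph{Step 1: the game.} Fix $k\ge2$ and $d=2400k$. The states are the triples $(\ell,i,\pm)$ with $0\le\ell<k$ and $1\le i\le d$. To a belief $y$ we associate the coordinates
\[
\zeta_{\ell,i}=16d\,2^{19\ell}\big(y(\ell,i,+)-y(\ell,i,-)\big).
\]
Choose three $C^\infty$ functions on $\mathbb R$:
\begin{itemize}
\item $\chi$ is odd, $0\le\chi'\le1$, $\chi(t)=t$ on $[-4,4]$, and $\chi'=0$ outside $[-5,5]$;
\item $\kappa$ is even, $0\le\kappa\le1$, $\kappa=1$ on $[-1,1]$, $\kappa=0$ outside $(-4,4)$, and $|\kappa'|\le1/2$;
\item $\theta$ vanishes on $(-\infty,0]$, equals $1$ on $[1/4,\infty)$, and $0\le\theta'\le5$.
\end{itemize}
Put $\psi_0(c)=\theta(1/2-c)^2$ and $\psi_1(c)=\theta(c-1/2)^2$. Then $|\psi_b'|\le10\sqrt{\psi_b}$ and $\psi_0\psi_1=0$. Also $(\psi_0,\psi_1)=(1,0)$ for $c\le1/4$, and $(\psi_0,\psi_1)=(0,1)$ for $c\ge3/4$.

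Each binary word $w$ of length $|w|<k$ receives an independent uniform key $u_w\in\{-1,1\}^d$. Define
\[
c_w=\frac1d\sum_iu_w(i)\chi(\zeta_{|w|,i}),\qquad\Psi_\emptyset=1,\qquad\Psi_{wb}=\Psi_w\,\psi_b(c_w)\quad(b=0,1).
\]
Call $w$ \emph{active} if $\Psi_w>0$. At most one word of each length is active. If $w$ is inactive, all derivatives of $\Psi_w$ vanish, since one of its factors is flat there. Finally, set
\[
G_{\ell,i}=\zeta_{\ell,i}-\chi(\zeta_{\ell,i})+\sum_{|w|=\ell}\Psi_w\big(\chi(\zeta_{\ell,i})-\kappa(\zeta_{\ell,i})u_w(i)\big),
\qquad f(y)(\ell,i,\pm)=\mp2^{5\ell}G_{\ell,i}.
\]

\emph{Step 2: monotonicity.} We have
\[
(y-y')\cdot(f(y)-f(y'))=-\frac1{16d}\sum_\ell2^{-14\ell}(\zeta_\ell-\zeta'_\ell)\cdot\big(G_\ell(\zeta)-G_\ell(\zeta')\big).
\]
It thus suffices to prove $\sum_\ell2^{-14\ell}\,\omega_\ell\cdot\partial_\omega G_\ell\ge0$ at every $\zeta$ and in every direction $\omega$. Let $\Psi_\ell=\sum_{|w|=\ell}\Psi_w\in[0,1]$.

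Within level $\ell$, the function $G_{\ell,i}$ depends only on $\zeta_{\ell,i}$, with derivative at least $1-\chi'+\Psi_\ell(\chi'-1/2)\ge\Psi_\ell/2$. It depends on the levels $l<\ell$ only through $\Psi_w$. For the active word $w$ of length $\ell$, the bounds $|\psi_b'|\le10\sqrt{\psi_b}$ and $|\partial_\omega c_{w'}|\le\|\omega_{|w'|}\|_2/\sqrt d$ give
\[
|\partial_\omega\Psi_w|\le\frac{10}{\sqrt d}\sum_{l<\ell}\sqrt{\Psi_l\Psi_\ell}\,\|\omega_l\|_2 .
\]
Here we used that $\Psi_\ell$ divided by its level-$l$ factor is at most $\Psi_l$. The vector that multiplies $\Psi_w$ in $G_\ell$ has Euclidean norm at most $5\sqrt d$. With $n_\ell=2^{-7\ell}\sqrt{\Psi_\ell}\,\|\omega_\ell\|_2$, the quadratic form is therefore at least
\[
\frac12\sum_\ell n_\ell^2-50\sum_{l<\ell}2^{-7(\ell-l)}n_ln_\ell\ \ge\ \Big(\frac12-\frac{50}{127}\Big)\sum_\ell n_\ell^2\ \ge\ 0 .
\]

\emph{Step 3: an unsolved word creates an attractive state.} We claim that
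\begin{equation}\label{eq:mask}
w\text{ active and }c_w<3/4\quad\Longrightarrow\quad\max_xf(y)(x)\ge2^{5|w|}\,\Psi_w/4 .
\end{equation}
Indeed, for some $i$ the number $t=u_w(i)\zeta_{|w|,i}$ is less than $3/4$, and
\[
u_w(i)G_{|w|,i}=t-\chi(t)+\Psi_w(\chi(t)-\kappa(t)).
\]
This equals $\Psi_w(t-1)$ if $t\ge-1$, and it is at most $-\Psi_w$ if $t<-1$. So $|G_{|w|,i}|\ge\Psi_w/4$, and one of the two states $(|w|,i,\pm)$ has the required reward.

\emph{Step 4: keys are revealed one at a time.} Rank the $n=2^k-1$ words in symmetric order: the words that start with $w0$ precede $w$, which precedes those that start with $w1$. Call $y$ $t$-blind if $c_w\le1/4$ for every word of rank at least $t$. Since $|\chi|\le5$, Hoeffding's inequality bounds the probability in Property~\ref{p:keys}(ii) from below by $1-n\exp(-d/800)\ge1-1/(2n)$.

We turn to (i). Let $y$ be $t$-blind. Words of rank at least $t$ have $(\psi_0,\psi_1)=(1,0)$, so every $\Psi_w$ is determined by $y$ and the keys of rank less than $t$. Consider an active word $w$ of rank greater than $t$. Its predecessor has rank at least $t$, and hence has $c\le1/4$.

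If $|w|=k-1$, then $w=w'10\cdots0$, where $w'$ is the predecessor. But $\psi_1(c_{w'})=0$, which contradicts the activity of $w$. So $|w|<k-1$, and the predecessor is the word $w01\cdots1$ of length $k-1$. Let $w'$ be the first word among $w0,w01,w011,\dots$ with $c_{w'}<3/4$. Then $\Psi_{w'}=\Psi_w$ and $|w'|>|w|$. By~\eqref{eq:mask}, some state has reward at least $8\cdot2^{5|w|}\Psi_w$.

The key $u_w$ can affect only the rewards of the states $(|w|,i,\pm)$ with $|\zeta_{|w|,i}|<4$. These rewards are at most $5\cdot2^{5|w|}\Psi_w$, so none of these states is a maximizer. Discard them, for every active word of rank greater than $t$. The discarded set and all remaining rewards are determined by $y$ and the keys of rank at most $t$. This proves (i).

\emph{Step 5: exploitability.} The last word is $1\cdots1$, of length $k-1$. If $y$ is $n$-blind, then some word among $\emptyset,1,11,\dots$ has $c_w<3/4$, and the first such word has $\Psi_w=1$. By~\eqref{eq:mask},
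\[
F:=\max_xf(y)(x)=\max_{\ell,i}2^{5\ell}|G_{\ell,i}|\ge1/4 .
\]
When $|\zeta_{\ell,i}|\ge4$ we have $G_{\ell,i}\zeta_{\ell,i}\ge0$. Hence
\[
y\cdot f(y)=-\sum_{\ell,i}\frac{2^{5\ell}G_{\ell,i}\,\zeta_{\ell,i}}{16d\,2^{19\ell}}\le\sum_\ell\frac{4Fd}{16d\,2^{19\ell}}\le\frac F2 ,
\]
and $\phi(y)\ge1/8$.

\emph{Step 6: normalization.} At any point, only one word per level contributes to the derivatives of $G$, and its weight is a product of fewer than $k$ smooth factors. So the first and second derivatives of $G_{\ell,i}$, along directions of sup norm one, are $O(k^2)$. The map $y\mapsto\zeta$ has norm at most $16d\,2^{19k}$ from $\ell^1$ to $\ell^\infty$. Hence we may take $L=M=B_k:=Ck^42^{43k}$, for an absolute constant $C$.

Divide the rewards by $B_k$. The best responses are unchanged, $L=M=1$, and Property~\ref{p:keys} shows that $2^k-2$ queries leave exploitability at least $1/(8B_k)$ with probability at least $1/2$. Take the largest $k$ with $8B_k\le1/\eps$. For small $\eps$ we have $2^k-2\ge\eps^{-1/44}$, and the number of states is $2kd=O(\log^2(1/\eps))$.
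\end{proof}

\end{document}
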